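\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CA}{\mathcal{C}(\A^{\N})}
\newcommand{\uni}{\mathrm{Uni}}
\newcommand{\erg}{\mathrm{Erg}}
\DeclareMathOperator{\dist}{dist}

\title[Phase diagrams on the Cantor set: a short proof]{A short proof of flexibility and genericity for phase diagrams of noisy maps on the Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a continuous map of $\A^\N$, and after each step resample every cell uniformly with probability $\epsilon$. Marsan and Sablik proved that the set of $\epsilon$ with a unique invariant measure can be any $G_\delta$ subset of $[0,1]$ containing $1$, that each such set avoiding $0$ occurs for a dense set of maps, and that $]0,1]$ occurs generically. We give a short proof of the three statements, valid on every alphabet with at least two letters. The realizing map is given by one formula, and its analysis needs one application of Chebyshev's inequality.
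\end{abstract}

\maketitle

Can a system whose cells are all exposed to independent noise keep a trace of its initial state forever? For cellular automata this is impossible when the noise is strong enough~\cite{MaSaTa}. It is possible under weak noise, by the constructions of Toom~\cite{Toom} in dimension two and G\'acs~\cite{Gacs} in dimension one. The answer need not be monotone in the noise: Marsan, Sablik and T\"orm\"a~\cite{MaSaTo} built an automaton which is ergodic at low and high rates, but not at some rate in between.

Marsan and Sablik~\cite{MS} determined all the possible phase diagrams when cellular automata are replaced by arbitrary continuous maps $F$ of $\A^\N$. Writing $F_\epsilon$ for the perturbation of $F$ at rate $\epsilon$, their object of study is
\[
\uni(F)=\{\epsilon\in[0,1] : F_\epsilon\text{ has exactly one invariant measure}\}.
\]
Their construction, on four letters, stores a bit in a tree of majority votes. A second layer estimates $\epsilon$ and erases the bit at the prescribed rates. The analysis uses the fixed points of the majority polynomials, a placement of the samples that preserves independence, and a comparison with a larger noise rate. Since a vote of fixed size only resists a limited noise, countably many trees are needed for an open set, and a second countable product is needed for a $G_\delta$.

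This article gives a shorter proof of their theorem. It starts from the observation that \emph{the cells which store the bit already measure the noise}. If a long block is filled with a sign $s=\pm1$ and then perturbed, its average is close to $s(1-\epsilon)$. A single test on this number checks both that $s=1$ and that $\epsilon$ lies in a given compact subset of $[0,1[$. We write the result of the test on the whole of the next block. The bit then travels along a line of blocks, and a union bound controls the errors. The second layer, the majority polynomials, the independence conditions and the intermediate case of open sets all disappear.

Several ideas come from earlier work. From~\cite{MS} we keep the estimation of $\epsilon$ by empirical means in order to erase a memory (a strategy which adapts~\cite{MaSaTo}), the juxtaposition of countably many systems, and the approximation of a map by a finite system with a frozen cell. Protecting a bit by repetition goes back to von Neumann~\cite{vN}; see~\cite{MMP} for layers of growing size. Passing a sign down through a sequence of scales is also how non-unique $g$-measures are obtained in~\cite{BK,BHS}. Coupling trajectories through a common noise is standard, see~\cite{MaSaTa}. Our genericity argument is in the spirit of the description of generic maps by finite graphs in~\cite{BD}. No result from these articles is used in the proof.

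Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:criteria} gives an elementary criterion for ergodicity and one for non-uniqueness. The construction is in Section~\ref{sec:real}. In Section~\ref{sec:generic}, density and genericity follow from one lemma on finite systems, without any continuity argument for the sets of invariant measures. Section~\ref{sec:CA} contains remarks on cellular automata and computability.

Here is the statement, in which $\erg(F)\subset\uni(F)$ is the set of rates at which $F_\epsilon$ is ergodic.

\begin{mainthm}
Let $\A$ be a finite alphabet with at least two letters, and let $G\subset[0,1]$ be a $G_\delta$ set with $1\in G$.
\begin{enumerate}
\item Some $F\in\CA$ satisfies $\uni(F)=\erg(F)=G$.
\item The maps with $\uni(F)=\erg(F)=G\setminus\{0\}$ are dense in $(\CA,d_\infty)$.
\item The maps with $\uni(F)=\erg(F)={]0,1]}$ form a generic subset of $(\CA,d_\infty)$.
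\end{enumerate}
\end{mainthm}

\section{Definitions}\label{sec:def}

\subsection{Configurations and continuous maps}

The names of the letters play no role, so we take for $\A$ a set of equally spaced points of $[-1,1]$ containing $-1$ and $1$. A uniformly chosen letter then has mean $0$.

We equip $\A^\N$ with the distance $d(x,y)=2^{-\min\{i\,:\,x_i\neq y_i\}}$. A \emph{cylinder} is a set obtained by prescribing the letters of finitely many cells. A map $F:\A^\N\to\A^\N$ is continuous exactly when each $F(x)_i$ depends on finitely many letters of $x$. The space $\CA$ of continuous maps is complete for $d_\infty(F,F')=\sup_x d(F(x),F'(x))$, and
\begin{equation}\label{eq:ball}
d_\infty(F,F')<2^{-r}\iff F(x)_{[0,r]}=F'(x)_{[0,r]}\text{ for all }x.
\end{equation}
A subset of $\CA$ is \emph{generic} if it contains a dense $G_\delta$.

\subsection{Perturbations}

Fix $\epsilon\in[0,1]$. For each time $t\geq1$ and each cell $i$, independently, we mark $(i,t)$ with probability $\epsilon$ and draw a uniform letter $\xi_i^t$. The noise at time $t$ is the random map $R_t:\A^\N\to\A^\N$ given by
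\[
R_t(x)_i=\begin{cases}\xi_i^t&\text{if $(i,t)$ is marked,}\\ x_i&\text{otherwise.}\end{cases}
\]
For $F\in\CA$, we run all the trajectories with the same noise:
\[
X^0(x)=x,\qquad X^t(x)=R_t\bigl(F(X^{t-1}(x))\bigr).
\]
The letter $X^t(x)_i$ depends on finitely many letters of $x$ and finitely many noise variables, so all the events below are measurable.

\subsection{Invariant measures}

Let $\M$ be the set of Borel probability measures on $\A^\N$. It is compact and metrizable for the weak topology, which is that of convergence on cylinders. If $x$ has law $\mu$ and is independent of the noise, we write $F_\epsilon\mu$ for the law of $X^1(x)$. Then $X^t(x)$ has law $F_\epsilon^t\mu$. This is the \emph{computer perturbation} of~\cite{MS}.

For a cylinder $C$, the number $F_\epsilon\mu(C)$ is a finite sum of terms $p(\epsilon)\mu(C')$, with $p$ a polynomial and $C'$ a cylinder. Hence $(\epsilon,\mu)\mapsto F_\epsilon\mu$ is continuous. A measure $\pi$ is \emph{invariant} if $F_\epsilon\pi=\pi$. We call $F_\epsilon$ \emph{ergodic} if there is an invariant $\pi$ such that $F_\epsilon^t\mu\to\pi$ for all $\mu\in\M$. In that case no other measure is invariant.

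\section{Criteria and constraints for ergodicity}\label{sec:criteria}

\subsection{Forgetting and remembering}

\begin{defn}
We say that $F_\epsilon$ \emph{forgets} the cell $i$ if
\[
P\bigl(X^t(x)_i\text{ is the same for all }x\bigr)\xrightarrow[t\to\infty]{}1.
\]
We say that $F_\epsilon$ \emph{remembers} if there are configurations $x,y$ and a clopen set $C$ with
\[
\inf_{t\geq0}\Bigl(P(X^t(x)\in C)-P(X^t(y)\in C)\Bigr)>0.
\]
\end{defn}

\begin{lem}\label{lem:criteria}
If $F_\epsilon$ forgets every cell, then $\epsilon\in\erg(F)$. If $F_\epsilon$ remembers, then $\epsilon\notin\uni(F)$.
\end{lem}

\begin{proof}
We use the Krylov--Bogolyubov argument. The means $\mu_T^x=\frac1T\sum_{t<T}F_\epsilon^t\delta_x$ satisfy $|F_\epsilon\mu^x_T(C)-\mu^x_T(C)|\leq1/T$ for every $C$, so their accumulation points are invariant. In particular there is an invariant measure $\pi$.

If every cell is forgotten, then for $\mu\in\M$ and a cylinder $C$ on a finite set $U$ of cells,
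\[
|F_\epsilon^t\mu(C)-\pi(C)|=|F_\epsilon^t\mu(C)-F_\epsilon^t\pi(C)|\leq\sum_{i\in U}P\bigl(X^t(x)_i\text{ depends on }x\bigr)\longrightarrow0.
\]
If $F_\epsilon$ remembers, take a subsequence along which both $\mu_T^x$ and $\mu_T^y$ converge. The two limits are invariant and give different masses to $C$.
\end{proof}

\subsection{The topological constraint}

The next fact, from~\cite{MS}, is not needed for the Main Theorem. It shows that the hypotheses on $G$ are necessary.

\begin{prop}
For every $F\in\CA$, the set $\uni(F)$ is a $G_\delta$ and contains $1$.
\end{prop}

\begin{proof}
The measure $F_1\mu$ does not depend on $\mu$, so $1\in\uni(F)$. For a cylinder $C$ and an integer $j\geq1$, the triples $(\epsilon,\mu,\nu)$ with $F_\epsilon\mu=\mu$, $F_\epsilon\nu=\nu$ and $\mu(C)-\nu(C)\geq1/j$ form a compact set. The complement of $\uni(F)$ is the union of the projections to $[0,1]$ of these countably many compact sets.
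\end{proof}

\section{Realization}\label{sec:real}

\subsection{Lines of blocks}

Let $G$ be a $G_\delta$ of $[0,1]$ with $1\in G$. Write $[0,1]\setminus G=\bigcup_{k\in\N}K_k$ with $K_k$ compact, possibly empty, and put
\[
L_k=\{1-\eta:\eta\in K_k\}.
\]
Since $1\in G$, each $L_k$ is a compact subset of $]0,1]$.

Partition $\N$ into blocks $B_{k,n}$, for $k\geq0$ and $n\geq1$, with $|B_{k,n}|=n^4$. For instance, enumerate the pairs $(k,n)$ and give them consecutive intervals. Define the average of a block and the associated test by
\[
a_{k,n}(x)=\frac1{n^4}\sum_{i\in B_{k,n}}x_i,\qquad
T_{k,n}=\Bigl\{x:\dist\bigl(a_{k,n}(x),L_k\bigr)\leq\frac1n\Bigr\},
\]
with $\dist(\cdot,\emptyset)=+\infty$. Membership in $T_{k,n}$ depends only on the letters in $B_{k,n}$. The map that we use is the following:
\begin{equation}\label{eq:F}
\text{for }i\in B_{k,n},\qquad F(x)_i=\begin{cases}1&\text{if }x\in T_{k,n+1},\\-1&\text{otherwise.}\end{cases}
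\end{equation}
It is continuous because the blocks are finite.

\subsection{One step of the perturbed map}

With high probability, line $k$ copies the result of a test when $\epsilon\in K_k$, and erases it otherwise.

\begin{lem}\label{lem:step}
Fix $\epsilon\in[0,1]$ and $k\in\N$. There is $n_0$ such that, for all $n\geq n_0$ and $t\geq1$, there is an event $E_n^t$ of probability at least $1-2/n^2$ on which, for all $x$,
\begin{equation}\label{eq:step}
R_t(F(x))\in T_{k,n}\iff\bigl(\epsilon\in K_k\text{ and }x\in T_{k,n+1}\bigr).
\end{equation}
\end{lem}

\begin{proof}
For $s=\pm1$, let $\bar s$ be the constant configuration with letter $s$. The letters of $R_t(\bar s)$ are independent, lie in $[-1,1]$, and have mean $v_s=s(1-\epsilon)$. Thus $a_{k,n}(R_t(\bar s))$ has mean $v_s$ and variance at most $n^{-4}$. By Chebyshev's inequality, the event
\[
E_n^t=\Bigl\{\bigl|a_{k,n}(R_t(\bar s))-v_s\bigr|\leq\frac1n\ \text{ for }s=1\text{ and }s=-1\Bigr\}
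\]
has probability at least $1-2/n^2$. As $L_k$ is closed, we can choose $n_0$ such that each of $v_1,v_{-1}$ either belongs to $L_k$ or is at distance more than $2/n_0$ from it.

Let $n\geq n_0$ and assume that $E_n^t$ occurs. Given $x$, let $s$ be the letter of $F(x)$ on $B_{k,n}$. On this block $R_t(F(x))$ coincides with $R_t(\bar s)$, so its average is within $1/n$ of $v_s$. By the choice of $n_0$, we have $R_t(F(x))\in T_{k,n}$ if and only if $v_s\in L_k$. Since $L_k\subset{]0,1]}$, this means that $s=1$ and $\epsilon\in K_k$. Finally, $s=1$ means that $x\in T_{k,n+1}$.
\end{proof}

\subsection{The phase diagram}

\begin{thm}\label{thm:real}
Let $F$ be defined by~\eqref{eq:F}. Then $F_\epsilon$ forgets every cell if $\epsilon\in G$, and remembers if $\epsilon\notin G$. Consequently $\uni(F)=\erg(F)=G$.
\end{thm}

\begin{proof}
\textbf{The case $\epsilon\in G$.} Fix a block $B_{k,m}$, and let $t\geq2$ be so large that $n=m+t-1\geq n_0$. Since $\epsilon\notin K_k$, on the event $E_n^1$ we have $X^1(x)\notin T_{k,n}$ for every $x$. By~\eqref{eq:F}, the restriction of $X^2(x)$ to $B_{k,n-1}$ is then the same for all $x$. So is, in turn, the restriction of $X^3(x)$ to $B_{k,n-2}$, and so on down to that of $X^t(x)$ to $B_{k,m}$. As $P(E^1_n)\geq1-2/(m+t-1)^2\to1$, the cells of $B_{k,m}$ are forgotten.

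\textbf{The case $\epsilon\notin G$.} Choose $k$ with $\epsilon\in K_k$, and $m\geq n_0$ with $\sum_{n\geq m}2/n^2\leq1/4$. For every $t$, the event $\bigcap_{j=1}^tE^j_{m+t-j}$ has probability at least $3/4$. On this event, \eqref{eq:step} gives for every configuration $z$
\[
X^t(z)\in T_{k,m}\iff X^{t-1}(z)\in T_{k,m+1}\iff\cdots\iff z\in T_{k,m+t}.
\]
The averages of $n^4$ letters $\pm1$ form a grid of step $2/n^4$ in $[-1,1]$, so one of them is within $1/n$ of $1-\epsilon\in L_k$. The blocks being disjoint, some $x$ belongs to $T_{k,n}$ for all $n\geq2$. The constant configuration $y$ with letter $-1$ belongs to none of these sets. Therefore, for all $t$,
\[
P(X^t(x)\in T_{k,m})\geq\tfrac34\qquad\text{and}\qquad P(X^t(y)\in T_{k,m})\leq\tfrac14,
\]
and $F_\epsilon$ remembers.

The last assertion follows from Lemma~\ref{lem:criteria}.
\end{proof}

This proves part (1) of the Main Theorem.

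\section{Dense and generic phase diagrams}\label{sec:generic}

Both remaining parts come from isolating a finite system at the beginning of the configuration.

\begin{defn}
A cell $r$ is a \emph{wall} of $F\in\CA$ if $F(x)_{[0,r]}$ depends only on $x_{[0,r]}$, and $F(x)_r=x_r$ for all $x$.
\end{defn}

\begin{lem}\label{lem:wall}
Let $r$ be a wall of $F$. Then $0\notin\uni(F)$, and $F_\epsilon$ forgets the cells $0,\dots,r$ for every $\epsilon>0$.
\end{lem}

\begin{proof}
For $\epsilon=0$ the cell $r$ keeps its initial letter, so $F_0$ remembers and Lemma~\ref{lem:criteria} applies. Let $\epsilon>0$. Once the cells $0,\dots,r$ have all been marked at the same time, $X^t(x)_{[0,r]}$ is the same for all $x$, and it remains so because $r$ is a wall. This has happened by time $t$ with probability $1-(1-\epsilon^{r+1})^t$, which tends to $1$.
\end{proof}

\begin{prop}\label{prop:dense}
Let $G$ be a $G_\delta$ of $[0,1]$ with $1\in G$. For every $F'\in\CA$ and $m\in\N$, there is $F\in\CA$ with a wall $r>m$ such that
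\[
d_\infty(F,F')<2^{-m}\qquad\text{and}\qquad\uni(F)=\erg(F)=G\setminus\{0\}.
\]
\end{prop}

\begin{proof}
Choose $r>m$ such that $F'(x)_{[0,m]}$ depends only on $x_{[0,r]}$. Let $H$ be the map of Theorem~\ref{thm:real} for $G$, and define $F(x)$ as the concatenation
\[
F(x)=F'(x)_{[0,m]}\;\cdot\;x_{[m+1,r]}\;\cdot\;H(x_{r+1}x_{r+2}\cdots).
\]
Then $d_\infty(F,F')<2^{-m}$ by~\eqref{eq:ball}, and $r$ is a wall of $F$. In particular $0\notin\uni(F)$. The cells beyond $r$ evolve on their own, according to $H_\epsilon$. If $\epsilon\notin G$, then $F_\epsilon$ remembers because $H_\epsilon$ does. If $\epsilon\in G\setminus\{0\}$, then $F_\epsilon$ forgets the cells up to $r$ by Lemma~\ref{lem:wall}, and the other cells by Theorem~\ref{thm:real}. We conclude with Lemma~\ref{lem:criteria}.
\end{proof}

\begin{thm}\label{thm:generic}
The maps with infinitely many walls form a dense $G_\delta$ of $\CA$, and each of them satisfies $\uni(F)=\erg(F)={]0,1]}$.
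\end{thm}

\begin{proof}
Let $W_m$ be the set of maps having a wall larger than $m$. It is open: by~\eqref{eq:ball}, a wall $r$ of $F$ is a wall of every map at distance less than $2^{-r}$ from $F$. It is dense by Proposition~\ref{prop:dense}, applied with arbitrarily large integers in place of $m$. By Baire's theorem, $\bigcap_mW_m$ is a dense $G_\delta$.

If $F$ belongs to this set, Lemma~\ref{lem:wall} shows that $0\notin\uni(F)$ and that $F_\epsilon$ forgets every cell when $\epsilon>0$. Lemma~\ref{lem:criteria} gives the result.
\end{proof}

Proposition~\ref{prop:dense} and Theorem~\ref{thm:generic} give parts (2) and (3), so the Main Theorem is proved.

\section{Remarks on cellular automata and computability}\label{sec:CA}

The map~\eqref{eq:F} reads blocks of unbounded size, and it says nothing about the phase diagrams of cellular automata. These form a smaller family, since there are only countably many automata and each is ergodic for $\epsilon$ close to $1$~\cite{MaSaTa}.

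The construction of~\cite{MS} is noted there to be effective, and the same holds here. Suppose that $K_k=\bigcap_nK_{k,n}$, where the sets $K_{k,n}\subset[0,1]$ are finite unions of closed rational intervals, decreasing in $n$ and computable from $(k,n)$. Choose the partition into blocks computably, and replace $L_k$ by $L_{k,n}=1-K_{k,n}$ in the definition of $T_{k,n}$. Then $F$ is computable. A point of $L_k$ lies in every $L_{k,n}$, while a point outside $L_k$ is at distance more than $2/n$ from $L_{k,n}$ for all large $n$. The proofs of Lemma~\ref{lem:step} and Theorem~\ref{thm:real} therefore still apply, and $\uni(F)=\erg(F)=G$.

\end{document}
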